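\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\D}{\mathbb D}
\newcommand{\M}{\mathcal M}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Stabilization of cycles by sparse mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $T$-cycle of a nonlinear discrete system can be stabilized by mixing past
states taken one period apart. For multipliers in $(-\mu^*,1)$ the known schemes
mix $N\asymp\sqrt{\mu^*}$ states. We prove that for $T\ge5$ it is enough to mix
$O(N^{4/T})$ states, with the same prehistory and an arbitrarily small relative
loss in $\mu^*$. The resulting order $(\mu^*)^{2/T}$ is the least possible, while
for $T\le3$ no choice of delays improves the order $\sqrt{\mu^*}$. Similar results
hold for complex multipliers in a disc. For multipliers of size $\Lambda^T$ the
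number of mixed states falls from exponential in $T$ to $O(T^3)$.

\medskip
Keywords: nonlinear discrete systems, chaos control, mixing of states, sparse
polynomials.
\end{abstract}
\maketitle

\section{Introduction}

Control of chaos through its unstable periodic orbits goes back to Ott, Grebogi
and Yorke \cite{OGY}. The delayed feedback of Pyragas \cite{Pyr} needs no
knowledge of the orbit, but it works only for a limited range of multipliers
\cite{Ush}. Nonlinear feedback with many delays overcomes this restriction.
Dmitrishin, Skrinnik and Stokolos \cite{DSS} interpreted it as a mixing of $N$
past states. They gave an algorithm for $N$ and for the coefficients when the
multipliers lie in an interval $(-\mu^*,1)$ or in a disc $|\mu+R|<R$.

For real multipliers and cycle length $T=1,2$, the least possible $N$ is
determined in \cite{DHKKS}. For $T\ge3$, Dmitrishin, Stokolos and Tohaneanu
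\cite{DST} found the asymptotics of the range given by the algorithm, which has
order $N^2$, and conjectured that this range is attained and optimal. In these
schemes all $N$ coefficients are positive. Multipliers in a chaotic system
typically grow exponentially with $T$, and then so does the number of states to
be combined at every step. A shorter prehistory can be obtained with semilinear
feedback \cite{DSSF}, which is a different class of controls and is not
considered here.

{\it Our aim} is to show that, within the class of \cite{DSS} and with the same
prehistory, almost all of the states can be left out once $T\ge5$ (in the case of
the disc, $T\ge3$).

{\it The question} we answer is how many states must be mixed when the delays are
chosen freely. The conjecture of \cite{DST} is neither used nor settled.

Two ideas come from harmonic analysis. The random choice of delays in Section 5
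follows Bourgain's construction of sums of $K$ sines with uniform norm
$O(K^{2/3})$ \cite{Bou} (see also \cite{Kol}). The deterministic choice in
Section 4 uses the point sets with small power sums that Andersson \cite{And}
obtained from an estimate of Katz \cite{Katz}.

\section{Settings and preliminary results}

Let $f$ be a $C^1$ map of a convex set $A\subset\mathbb R^H$ into itself. The
multipliers $\mu_1,\dots,\mu_H$ of a $T$-cycle of $x_{n+1}=f(x_n)$ are the
eigenvalues of the Jacobi matrix of the $T$-th iterate at a point of the cycle.
The controlled system of \cite{DSS} is
\begin{equation}\label{sys}
x_{n+1}=\sum_{j=1}^M\gamma_j\,f\Big(\sum_{i=1}^N\alpha_{ij}x_{n-iT+T}\Big),
\end{equation}
where $\gamma_j,\alpha_{ij}\ge0$ and $\sum_j\gamma_j=\sum_i\alpha_{ij}=1$. It
preserves $A$ and all $T$-cycles. Put
$$
a_i=\sum_j\alpha_{ij}\gamma_j,\qquad p(z)=a_1+a_2z+\dots+a_Nz^{N-1},\qquad
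F(z)=z\,p(z)^T .
$$
We call a polynomial $p$ with nonnegative coefficients and $p(1)=1$ a
{\it mixing}. Every mixing is realized by \eqref{sys}, for instance with $M=1$.
Its {\it depth} is $N=\deg p+1$, and $K(p)$ denotes the number of its nonzero
coefficients. Thus $K(p)$ is the number of states that actually enter the
right-hand side of \eqref{sys}.

By \cite[Section 2]{DSS} (see also \cite{DHKS}), the cycle is locally
asymptotically stable for \eqref{sys} if all roots of
$$
\prod_{j=1}^H\Big(\lambda^{1+(N-1)T}-\mu_j(a_1\lambda^{N-1}+\dots+a_N)^T\Big)=0
$$
lie in the open unit disc $\D$. We say that $p$ {\it stabilizes} a set
$\M\subset\mathbb C$ if this root condition holds whenever all $\mu_j\in\M$. The
substitution $z=1/\lambda$ turns it into Solyanik's criterion (see \cite{DST}):
$$
\mu F(z)\ne1\qquad\text{for }\mu\in\M,\ |z|\le1 .
$$
Since $|F|\le1$ on $\overline\D$, every mixing stabilizes $\D$.

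As in \cite{DSS}, the index $\sigma=2$ refers to real multipliers and $\sigma=1$
to complex ones. With $L=\mu^*$ and $L=2R$ respectively, let
\begin{align*}
\M_2(L)&=(-L,1), &\Sigma_2(\rho)&=(-\infty,-\rho],\\
\M_1(L)&=\{|\mu+L/2|<L/2\}, &\Sigma_1(\rho)&=\{\Re w\le-\rho\}.
\end{align*}
An unbounded connected set that misses $F(\partial\D)$ also misses
$F(\overline\D)$, because the winding number of the curve $F(\partial\D)$ is zero
on that set. This observation and the open mapping theorem give
\begin{equation}\label{crit}
\begin{aligned}
F(\partial\D)\cap\Sigma_\sigma(1/L)=\emptyset\ &\Longrightarrow\
p\text{ stabilizes }\M_\sigma(L)\\
&\Longrightarrow\ F(\D)\cap\Sigma_\sigma(1/L)=\emptyset .
\end{aligned}
\end{equation}

\section{The problem of optimal sparse mixing}

Throughout, $\beta=\sigma/T$. The algorithm of \cite{DSS} uses the nodes and the
quantity
\begin{equation}\label{IN}
\psi_k=\frac{\pi(\beta+2k-1)}{N-1+\beta},\qquad
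I_N^{(T)}=\Bigg[\xi_N\prod_{k=1}^{\lfloor(N-1)/2\rfloor}\cot^2\frac{\psi_k}2\Bigg]^T,
\end{equation}
where $\xi_N=1$ for odd $N$ and $\xi_N=1/(N-1+\beta)$ for even $N$. (For odd $N$
the upper limit of the product is misprinted in \cite{DSS}; compare \cite{DST}.)
It treats $\M_\sigma(L)$ with $L<1/I_N^{(T)}$ by mixing $N$ states. Our first
result reaches asymptotically the same range with far fewer.

\begin{theorem}\label{t1}
Let $\sigma\in\{1,2\}$, $T>2\sigma$ and $0<\varepsilon<1$. For every sufficiently
large $N$ there is a mixing $p$ of depth at most $N$ that stabilizes
$\M_\sigma\big((1-\varepsilon)/I_N^{(T)}\big)$ and satisfies
$$
K(p)\le C(T,\varepsilon)\,N^{2\sigma/T}.
$$
\end{theorem}

This leads to the following problem: {\it find the least value $K_\sigma(T,L)$ of
$K(p)$ over all mixings, of any depth, that stabilize $\M_\sigma(L)$.}

\begin{theorem}\label{t2}
Let $\sigma\in\{1,2\}$, $T\ge1$ and $L\ge2$. With positive constants $c,C$ that
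depend only on $T$, the following hold.
\begin{itemize}
\item[(i)] If $T>2\sigma$, then
$4^{-\beta}\cos(\pi\beta)\,L^{2/T}\le K_\sigma(T,L)\le CL^{2/T}$.
\item[(ii)] If $T<2\sigma$, then
$cL^{1/\sigma}\le K_\sigma(T,L)\le CL^{1/\sigma}$.
\item[(iii)] If $T=2\sigma$, then
$cL^{1/\sigma}/\log L\le K_\sigma(T,L)\le CL^{1/\sigma}$. Moreover,
$K(p)\ge c(C_0)L^{1/\sigma}$ for every mixing of depth at most $C_0L^{1/\sigma}$
that stabilizes $\M_\sigma(L)$.
\end{itemize}
The upper bounds are achieved with depth at most $CL^{1/\sigma}$. Every mixing
that stabilizes $\M_\sigma(L)$ has depth at least $L^{1/\sigma}/(35(T+1))$.
\end{theorem}

So the depth and the number of states can have their least orders
simultaneously, and the exponent in Theorem \ref{t1} cannot be lowered. The last
result is uniform in the cycle length and admits larger sets of multipliers.

\begin{theorem}\label{t3}
Let $\Lambda\ge2$ and $L=\Lambda^T$.
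\begin{itemize}
\item[(i)] Let $0<\theta\le\pi$, $\varepsilon>0$ and $T\ge1$. The set
$\{|\mu|\le L,\ |\arg\mu|\ge\theta\}$ is stabilized by a mixing
$p(z)=\frac1K(z^{d_1}+\dots+z^{d_K})$ with
$$
K\le C\,T^3\Lambda^2\log\Lambda,\qquad N\le C\,L^{\pi/(2\theta)+\varepsilon},
$$
where $C$ depends only on $\theta$ and $\varepsilon$.
\item[(ii)] If $T\ge5$ and $\sigma\in\{1,2\}$, then
$K_\sigma(T,L)\ge c\,T^2\Lambda^2$ with an absolute constant $c>0$.
\end{itemize}
\end{theorem}

The choices $\theta=\pi$ and $\theta=\pi/2$ cover $\M_2(L)$ and $\M_1(L)$.

\section{Construction of sparse mixing}

In this section $\beta<1/2$, $n=N-1\ge1$, and the constants $c,C$ and those
implied by $\asymp$ depend only on $T$. The construction is deterministic and has
four steps:
\begin{itemize}
\item[a)] form a polynomial $P$ with $N$ positive coefficients from the nodes
\eqref{IN};
\item[b)] split its coefficients into smooth dyadic pieces;
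\item[c)] replace each piece by a sparse one with nearly the same values on
$\partial\D$;
\item[d)] add a small constant and normalize.
\end{itemize}

\subsection{The dense polynomial}
Put $\Delta=\pi/(n+\beta)$, so that $\psi_k=(\beta+2k-1)\Delta$; we use this
formula for all $k\in\mathbb Z$. Note that $\psi_k+\psi_{n+1-k}=2\pi$ and
$-e^{i\psi_k}=e^{i(2k-1-n)\Delta}$. Gauss's binomial theorem gives
$$
q(z):=\prod_{k=1}^n(1-ze^{i\psi_k})=\sum_{j=0}^nc_jz^j,\qquad
c_j=c_{n-j}=\prod_{k=1}^j\frac{\sin(n-k+1)\Delta}{\sin k\Delta}.
$$
Define
$$
P(z)=q(z)-\frac{zq'(z)}{n+\beta/2}=\sum_{j=0}^nb_jz^j,\qquad
b_j=\Big(1-\frac j{n+\beta/2}\Big)c_j .
$$
For $\sigma=2$ this is, up to normalization, the polynomial of \cite{DSS}. For
$\sigma=1$ that paper has $n+\beta$ in place of $n+\beta/2$. Let $\mathcal S$ be
the closed convex cone $\{|\arg w|\le\beta\pi/2\}\cup\{0\}$.

\begin{lemma}\label{dense}
\begin{itemize}
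\item[(a)] $1=b_0>\dots>b_n>0$, $\ b_j\le C(j+1)^{\beta-1}$,
$\ P(1)\asymp N^\beta$, and
$$
b_{j-1}-b_j\le b_{j-1}\Big(\frac1j+\frac1{n+1-j}\Big),\qquad 1\le j\le n.
$$
\item[(b)] $|P(e^{it})|\le Ct^{-\beta}$ for $0<t\le\pi$. As $N\to\infty$,
$P(e^{it})\to(1-e^{it})^{-\beta}$ uniformly on $[t_0,\pi]$ for each $t_0>0$.
\item[(c)] $P(e^{it})\in\mathcal S$ for $0\le t\le\beta\pi$.
\item[(d)] $I_N^{(T)}=(P(-1)/P(1))^T$. Hence $I_N^{(T)}P(1)^T\to2^{-\sigma}$ and
$I_N^{(T)}\asymp N^{-\sigma}$ as $N\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) All $c_j$ are positive because $n\Delta<\pi$. With $s=n-j$,
$$
\frac{b_j}{b_{j-1}}=\frac{s+\beta/2}{s+1+\beta/2}\cdot\frac{c_j}{c_{j-1}},\qquad
\frac{c_j}{c_{j-1}}=\frac{\sin(s+1)\Delta}{\sin(s+\beta)\Delta}
=\frac{\sin(j-1+\beta)\Delta}{\sin j\Delta}.
$$
Since $\sin x/x$ decreases on $(0,\pi)$,
$$
\frac{j-1+\beta}j\le\frac{c_j}{c_{j-1}}\le\frac{s+1}{s+\beta}.
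$$
Thus $(1-\frac1{s+1})(1-\frac1j)\le b_j/b_{j-1}<1$. This proves the monotonicity
and the bound for differences.

Let $b_j^\infty=\prod_{k\le j}\frac{k-1+\beta}k\asymp(j+1)^{\beta-1}$ be the
Taylor coefficients of $(1-z)^{-\beta}$. The logarithmic derivative of $\sin x/x$
lies in $[-1,0]$ on $(0,\pi/2]$, so
\begin{equation}\label{cj}
b_j^\infty\le c_j\le e^{j\Delta}b_j^\infty\qquad(j\le n/2).
\end{equation}
Hence $b_j\asymp(j+1)^{\beta-1}$ for $j\le n/2$. The remaining claims follow from
this and monotonicity.

(b) By Abel summation,
$|\sum_{j\ge J}b_je^{ijt}|\le C(J+1)^{\beta-1}/\sin(t/2)$, and the same bound
holds for $b_j^\infty$. Taking $J=\lceil1/t\rceil$ gives the first claim. By
\eqref{cj}, $b_j\to b_j^\infty$ for each $j$, which gives the second.

(c) We have $q(e^{it})=e^{int/2}Y(t)$, where
$Y(t)=\prod_{k=1}^n2\sin\frac{\psi_k-t}2$. Therefore
$$
(n+\tfrac\beta2)P(e^{it})=e^{int/2}\big(\tfrac{n+\beta}2Y+iY'\big).
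$$
Put $\phi(t)=\frac{(n+\beta)t-\beta\pi}2$ and $h=Y/\cos\phi$. Then
\begin{equation}\label{im}
(n+\tfrac\beta2)\Im\big(e^{-i\beta(\pi-t)/2}P(e^{it})\big)=h'(t)\cos^2\phi(t).
\end{equation}
The zeros of $\cos\phi$ are the $\psi_k$, $k\in\mathbb Z$, and only
$\psi_1,\dots,\psi_n$ lie in $[0,2\pi]$. So $h$ is smooth and positive there, and
$h(2\pi-t)=h(t)$. The partial fraction expansion of $1/\sin^2$ gives
$$
(\log h)''=\sum_{k=1}^n\sum_{l\ne0}
\Big(\frac1{(t-\psi_{k+ln})^2}-\frac1{(t-\psi_k-2\pi l)^2}\Big).
$$
For $l\neq0$ the point $\psi_{k+ln}=\psi_k+2n\Delta l$ is outside $[0,2\pi]$, and
$\psi_k+2\pi l$ lies farther out on the same side. Every term is therefore
positive. By convexity and symmetry, $h'\le0$ on $[0,\pi]$.

Next, $(1-z)P=b_0-\sum_{j=1}^{n+1}(b_{j-1}-b_j)z^j$, with $b_{n+1}=0$, has
nonnegative real part on $\partial\D$. So for $0<t\le\pi$ either $P(e^{it})=0$ or
its argument can be taken in $[-t/2,\pi-t/2]$. As \eqref{im} is nonpositive, this
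argument lies in $[-t/2,\beta(\pi-t)/2]$. Together with $P(1)>0$, this proves
(c).

(d) The symmetry of the $c_j$ gives $zq'=\frac n2q$ at $z=1$, and also at $z=-1$
if $n$ is even. For even $n$ we get $P(-1)/P(1)=q(-1)/q(1)$. For odd $n$ write
$q=(1+z)\tilde q$; then $P(-1)/P(1)=\tilde q(-1)/((n+\beta)\tilde q(1))$. Each
pair of zeros $e^{\pm i\psi_k}$ contributes $\cot^2(\psi_k/2)$, which yields
\eqref{IN}. Finally, $P(-1)\to2^{-\beta}$ by (b).
\end{proof}

\subsection{Thinning}
Write $e(x)=e^{2\pi ix}$. We use the following consequence of Katz's estimate
\cite{Katz}, stated in \cite[Lemma 1]{And}. For a prime $\ell$ and an integer
$d\ge2$ there are real numbers $x_1,\dots,x_\ell$ with
\begin{equation}\label{katz}
\Big|\sum_{k=1}^\ell e(\nu x_k)\Big|\le(d-1)\sqrt\ell,\qquad
\nu\in\mathbb Z,\quad 0<|\nu|\le\ell^d-2 .
\end{equation}
Explicitly, if $\vartheta$ generates $\mathbb F_{\ell^d}^*$, then $(\ell^d-1)x_k$
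is the discrete logarithm of $\vartheta+k$ to the base $\vartheta$.

\begin{lemma}\label{piece}
Let $m\ge2$, and let real numbers $w_0,\dots,w_m$ satisfy $w_0=w_m=0$ and
$|w_j-w_{j-1}|\le D/m$. Let $\ell$ be prime, $d\ge2$ and $\ell^d-2\ge m\ell$.
Then there are $v_0,\dots,v_{m-1}\ge0$, at most $2\ell$ of them nonzero, such
that
$$
\Big|\sum_{j=0}^{m-1}(v_j-1)w_jz^j\Big|\le\frac{3dDm}{\sqrt\ell},\qquad |z|=1 .
$$
\end{lemma}

\begin{proof}
Let $\chi(y)=\sum_{l\in\mathbb Z}\max(0,1-|y-lm|)$ and
$v_j=\frac m\ell\sum_k\chi(mx_k-j)$. Each $x_k$ contributes to at most two of the
$v_j$. The discrete Fourier coefficients of $v$ are
$$
\hat v(s)=\frac1m\sum_jv_j\,e(-js/m)=\frac1\ell\sum_kg_s(x_k),
$$
where $g_s$ is the piecewise linear function that equals $e(-sx)$ at the points
$j/m$. In particular $\hat v(0)=1$. For $s\not\equiv0\pmod m$,
$$
g_s(x)=\sum_{\nu\equiv s\ (\mathrm{mod}\ m)}
\Big(\frac{\sin(\pi\nu/m)}{\pi\nu/m}\Big)^2e(-\nu x).
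$$
These coefficients are nonnegative, and their sum is $g_s(0)=1$. Those with
$|\nu|>m\ell$ add up to at most $2\sum_{l\ge\ell}(\pi l)^{-2}<1/\ell$. Applying
\eqref{katz} to the others gives $|\hat v(s)|\le d/\sqrt\ell$.

Let $W(z)=\sum w_jz^j$ and $z_s=z\,e(s/m)$. The sum to be estimated equals
$\sum_{s=1}^{m-1}\hat v(s)W(z_s)$. Parseval's identity on $\mathbb Z/m\mathbb Z$,
applied to $W$ and to $(1-z)W$, gives
$$
\sum_{s=0}^{m-1}(1+m^2|1-z_s|^2)|W(z_s)|^2
=m\sum_jw_j^2+m^3\sum_j(w_j-w_{j-1})^2\le2m^2D^2 .
$$
The points $z_s$ are equally spaced, so
$$
\sum_{s=0}^{m-1}\frac1{1+m^2|1-z_s|^2}\le2\sum_{l\ge0}\frac1{1+16l^2}\le3 .
$$
By the Cauchy--Schwarz inequality, $\sum_s|W(z_s)|\le\sqrt6\,mD$, and the lemma
follows.
\end{proof}

\begin{lemma}\label{thin}
For every $B\ge2$ there is a polynomial $\tilde P$ of degree at most $n$ with
nonnegative coefficients, at most $CBN^{2\beta}$ of them nonzero, such that
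$|\tilde P-P|\le CB^{-1/2}$ on $\partial\D$.
\end{lemma}

\begin{proof}
For $0\le j\le n$ and integers $k$ with $|k|\le1+\log_2N$, put
$$
u_j=\log_2\frac{j+1}{n+1-j},\qquad w^{(k)}_j=b_j\max(0,1-|u_j-k|),\qquad
m_k=N2^{-|k|}.
$$
Then $\sum_kw_j^{(k)}=b_j$. Extend $w^{(k)}$ by zero to all integers $j$.

The $u_j$ increase, and $\min(j+1,n+1-j)\asymp N2^{-|u_j|}$. So the support of
$w^{(k)}$ is an interval of at most $Cm_k$ integers, on which
$\min(j+1,n+1-j)\asymp m_k$ and hence $b_j\le Cm_k^{\beta-1}$. Also
$u_j-u_{j-1}\le2(\frac1j+\frac1{n+1-j})$. With Lemma \ref{dense}(a) this gives
$$
|w_j^{(k)}-w_{j-1}^{(k)}|\le Cm_k^{\beta-2}.
$$
The bound also holds for $j=0$ and $j=n+1$, since the support can contain $0$ or
$n$ only if $m_k\asymp1$. After a shift of the index, each nonzero piece thus
satisfies the hypothesis of Lemma \ref{piece} with $m\le N+1$ and
$Dm\le Cm_k^\beta$.

Let $y_k=BN^{2\beta}2^{-\beta|k|}$, and note that $y_k\ge N^\beta$. By Bertrand's
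postulate there is a prime $\ell_k\in(y_k,2y_k]$. Take $d=T+2$. Since
$\ell_k^T\ge N$, we have $\ell_k^{d-1}\ge2N\ge m+1$, so $\ell_k^d-2\ge m\ell_k$.
Lemma \ref{piece} replaces $w^{(k)}_j$ by the nonnegative numbers
$v_jw^{(k)}_j$. At most $4y_k$ of them are nonzero, the support is not enlarged,
and the error on $\partial\D$ is at most
$$
Cm_k^\beta y_k^{-1/2}=CB^{-1/2}2^{-\beta|k|/2}.
$$
Summing the numbers of terms and the errors over $k$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}
A small added constant provides the margin that absorbs the error; a similar
perturbation is used in \cite{DHKKS} for $T=1,2$. Choose $\delta>0$ with
$(1+2^\beta\delta)^T<1+\varepsilon/2$, and put
$$
\rho=2^{-\sigma}(1+\varepsilon/2),\qquad Q=\delta+\tilde P .
$$
We claim that $e^{it}Q(e^{it})^T\notin\Sigma_\sigma(\rho)$ for all $t$, provided
that $B$ and $N$ exceed bounds depending only on $T$ and $\varepsilon$. By
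symmetry it suffices to take $0\le t\le\pi$. Write $z=e^{it}$.

{\it Small $t$.} We have $e^{it/T}Q=P+\delta+E$, where
$$
E=(e^{it/T}-1)(P+\delta)+e^{it/T}(\tilde P-P),\qquad
|E|\le Ct^{1-\beta}+\delta t+CB^{-1/2}.
$$
Fix $t_0\in(0,\beta\pi]$, independent of $N$, such that
$|E|<\delta\sin(\beta\pi/2)$ for $t\le t_0$ and all large $B$. Then $\delta+E$ is
in the interior of $\mathcal S$. By Lemma \ref{dense}(c), so is $e^{it/T}Q$.
Taking the $T$-th power, we get $|\arg(zQ^T)|<\sigma\pi/2$, and the claim holds
for $t\le t_0$.

{\it The range $t_0\le t\le\pi$.} By Lemmas \ref{dense}(b) and \ref{thin}, as
$N,B\to\infty$ the function $zQ^T$ tends uniformly to
$$
\Gamma(t)=\frac{z}{(1-z)^\sigma}\,u,\qquad u=\big(1+\delta(1-z)^\beta\big)^T .
$$
Here $|u|<1+\varepsilon/2$, and $-\sigma\pi/2<\arg u<0$ for $t<\pi$.

If $\sigma=2$, then $z/(1-z)^2<0$. So $\Gamma(t)$ is not real for $t<\pi$, and
$\Gamma(\pi)=-u/4>-\rho$. If $\sigma=1$, then
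$z/(1-z)=-\frac12+\frac i2\cot\frac t2$, so
$$
\Re\Gamma=-\tfrac12\Re u-\tfrac12\cot\tfrac t2\,\Im u\ge-\tfrac12|u|>-\rho .
$$
In both cases the compact curve $\Gamma([t_0,\pi])$ has positive distance from
the closed set $\Sigma_\sigma(\rho)$. This proves the claim.

Now fix $B$. By \eqref{crit}, the mixing $p=Q/Q(1)$ stabilizes $\M_\sigma(L)$
with $L=Q(1)^T/\rho$. Since $Q(1)=P(1)+O(1)$ and $P(1)\to\infty$, Lemma
\ref{dense}(d) gives
$$
L\,I_N^{(T)}\to(1+\varepsilon/2)^{-1}>1-\varepsilon .
$$
Finally, $K(p)\le1+CBN^{2\beta}$. \qed

\subsection{Upper bounds in Theorem \ref{t2}}
Let $T>2\sigma$. Theorem \ref{t1} with $\varepsilon=1/2$ and Lemma \ref{dense}(d)
give a mixing that stabilizes $\M_\sigma(L)$ with $N\le CL^{1/\sigma}$ and
$K(p)\le CL^{2/T}$. If $T\le2\sigma$, take such a mixing $p$ for the length $5T$.
Since $z(p^5)^T=zp^{5T}$, the mixing $p^5$ works for the length $T$. Its depth,
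and hence its number of terms, is at most $CL^{1/\sigma}$. \qed

\section{Long cycles}

Here we prove Theorem \ref{t3}(i); constants depend only on $\theta$ and
$\varepsilon$. Define $\tau\in(0,2)$ by $1/\tau=\pi/(2\theta)+\varepsilon/2$, and
put
$$
\kappa=\theta-\frac{\pi\tau}2\in(0,\pi),\qquad
B=2\Big(\frac{2\pi}\kappa\Big)^{\tau},\qquad
m=(BL)^{1/\tau},\qquad r=1-\frac1m .
$$
Let $U(z)=(1-rz)^{-\tau/T}$ and $S=U(1)=(BL)^{1/T}\le B\Lambda$. For $z=e^{it}$
with $|t|\le\pi$ we have $|t|/\pi\le|1-rz|\le2$ and $\Re(1-rz)>0$. Therefore
$$
|U|\ge\tfrac14,\qquad T|\arg U|\le\frac{\pi\tau}2,\qquad
|U|^T\le\Big(\frac\pi{|t|}\Big)^\tau .
$$

Suppose that a mixing $p$ satisfies
\begin{equation}\label{appr}
|Sp-U|\le\eta:=\frac\kappa{32T}\quad\text{on }\partial\D .
\end{equation}
Then $Sp=U(1+u)$ with $|u|\le\kappa/(8T)$, so that $T|\arg(1+u)|\le\kappa/4$ and
$|1+u|^T<2$. Also $F=zU^T(1+u)^T/(BL)$. For $|t|\le\kappa/2$ we obtain
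$$
|\arg F|\le\frac\kappa2+\frac{\pi\tau}2+\frac\kappa4<\theta,
$$
and for $|t|\ge\kappa/2$ we obtain $|F|<1/L$. Thus $F(\partial\D)$ misses the
unbounded connected set $\{|w|\ge1/L,\ |\arg w|\ge\theta\}$. So does
$F(\overline\D)$, and $p$ stabilizes the required set.

It remains to achieve \eqref{appr}. The function $U/S$ is the generating function
of a random variable $X$ with values in $\{0,1,2,\dots\}$, and
$$
\mathbb EX\le2m,\qquad \mathbb E\,r^{-X/2}=(1+\sqrt r)^{\tau/T}\le4 .
$$
In particular $\mathbb P(X>y)\le4e^{-y/(2m)}$. Let
$$
J=\lceil20\pi mS/\eta\rceil,\qquad K=\lceil32S^2\eta^{-2}\log(16J)\rceil .
$$
Take independent copies $d_1,\dots,d_K$ of $X$, and put
$p=\frac1K\sum_kz^{d_k}$. Each of the following events fails with probability at
most $1/4$.
\begin{itemize}
\item[a)] $\max_kd_k\le2m\log(16K)$. This follows from the tail bound.
\item[b)] $\frac1K\sum_kd_k\le8m$. This follows from Markov's inequality.
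\item[c)] $|Sp-U|\le\eta/2$ at all $J$-th roots of unity. Indeed, by Hoeffding's
inequality \cite{Hoe}, at a given point the real part of $Sp-U$ exceeds $\eta/4$
in modulus with probability at most $2\exp(-K\eta^2/(32S^2))\le1/(8J)$. The same
holds for the imaginary part.
\end{itemize}
Choose an outcome for which all three hold. By b), $|(Sp-U)'|\le10mS$ on
$\partial\D$. Every point of $\partial\D$ is within arc length $\pi/J$ of a
$J$-th root of unity, so c) implies \eqref{appr}.

Since $T\le L$ and $\Lambda\le L$, we have $\log(16J)\le C\log L=CT\log\Lambda$.
Hence $K\le CT^3\Lambda^2\log\Lambda$. By a),
$N\le CL^{1/\tau}\log L\le CL^{\pi/(2\theta)+\varepsilon}$. \qed

\section{Optimality of the number of states}

Let a mixing $p$ of depth $N$, with $K=K(p)$, stabilize $\M_\sigma(L)$. Put
$\Lambda=L^{1/T}$ and $G=\Lambda p=\sum G_jz^j$. Let $\|G\|$ be the $L^2$ norm
for normalized arc length on $\partial\D$. By the Cauchy--Schwarz inequality,
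\begin{equation}\label{cs}
\Lambda^2=G(1)^2\le K\|G\|^2 .
\end{equation}

The function $\Phi(\zeta)=2^\sigma\zeta/(1-\zeta)^\sigma$ maps $\D$ conformally
onto the complement of $\Sigma_\sigma(1)$. By \eqref{crit}, $zG^T=\Phi(\omega)$
for an analytic $\omega:\D\to\D$ with $\omega(0)=0$. The analytic function
$g=2^{-\beta}G(1-\omega)^\beta$ satisfies $zg^T=\omega$, so Schwarz's lemma gives
\begin{equation}\label{rep}
G=2^\beta g\,(1-\omega)^{-\beta},\qquad |\omega|\le|g|\le1\quad\text{in }\D .
\end{equation}
We combine this representation with classical arguments for functions of
positive real part (cf.\ \cite{Dur}).

\subsection{The depth and the case $T\le2\sigma$}
For $s>0$ the harmonic function $\Re\frac s{s+1-\omega}$ is positive, is less
than $s$ at the origin, and exceeds $1/2$ where $|1-\omega|<s$. So on each circle
$|z|=r<1$ the set where $|1-\omega|<s$ has normalized measure at most $2s$. Using
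\eqref{rep} and letting $r\to1$, we get
\begin{equation}\label{weak}
\operatorname{mes}\{z\in\partial\D:|G(z)|>y\}\le4y^{-1/\beta},\qquad y>0 .
\end{equation}

Since $|G'|\le N\Lambda$ on $\partial\D$, we have $|G(e^{it})|>\Lambda T/(T+1)$
for $|t|<1/(N(T+1))$. Then \eqref{weak} gives
$\frac1{\pi N(T+1)}\le4eL^{-1/\sigma}$. As $4e\pi<35$, this is the bound for the
depth in Theorem \ref{t2}.

We integrate \eqref{weak}, using $|G|\le\Lambda$. For $\beta>1/2$ this gives
$\|G\|^2\le C\Lambda^{2-1/\beta}$, and for $\beta=1/2$ it gives
$\|G\|^2\le1+8\log\Lambda$. Since $\Lambda^{1/\beta}=L^{1/\sigma}$, inequality
\eqref{cs} proves the lower bound in (ii) and the first lower bound in (iii).

Now let $\beta=1/2$ and $N\le C_0\Lambda^2$. By the Schwarz--Pick lemma and
\eqref{rep}, both $(1-|z|^2)|g'|$ and $(1-|z|^2)|\omega'|$ are at most
$1-|\omega|^2$. Differentiating \eqref{rep} and using
$1-|\omega|^2\le2|1-\omega|\le4$, we find
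$$
(1-|z|^2)^2|G'|^2\le C\,\frac{(1-|\omega|^2)^2}{|1-\omega|^3}
\le2C\,\Re\frac{1+\omega}{1-\omega}.
$$
The right-hand side has mean $2C$ on every circle $|z|=r$. The choice
$r=1-2^{-k-1}$ shows that $\sum_{2^k\le j<2^{k+1}}G_j^2\le C$ for all $k\ge0$.
Also $G_0\le\sqrt2$.

Consequently $\sum_{j\le K}G_j\le C\sqrt K$. The other coefficients lie in at
most $C\log(2N/K)$ dyadic blocks, and at most $K$ of them are nonzero. Their sum
is therefore at most $C\sqrt{K\log(2N/K)}$. Thus $y=\Lambda^2/K$ satisfies
$y\le C\log(2C_0y)$, which bounds $y$ in terms of $C_0$. This completes (iii).

\subsection{The case $T>2\sigma$}
Since $\Re(1-\omega)>0$ and $\beta<1/2$, formula \eqref{rep} shows that
$4^\beta\sec(\pi\beta)\Re(1-\omega)^{-2\beta}$ is a harmonic majorant of $|G|^2$.
It therefore dominates the Poisson integral of $|G|^2$. At a point $r\in[0,1)$,
where $\omega$ is real, this reads
\begin{equation}\label{pois}
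\sum_{j,k}G_jG_k\,r^{|j-k|}\le4^\beta\sec(\pi\beta)\,(1-\omega(r))^{-2\beta}.
\end{equation}
For $r=0$ we get $\|G\|^2\le4^\beta\sec(\pi\beta)$. With \eqref{cs} this is the
lower bound in (i), and the proof of Theorem \ref{t2} is complete. \qed

\subsection{Proof of Theorem \ref{t3}(ii)}
For $5\le T<20$ the claim follows from Theorem \ref{t2}(i). Let $T\ge20$. On
$[0,1]$ the function $zG^T$ increases from $0$ to $L$, and
$\Phi(1-1/T)\le4T^2<2^T\le L$. So $\omega(r)=1-1/T$ for some $r\in(0,1)$. At this
point $g(r)>0$ and $g(r)^T\ge1-1/T$, whence
$$
g(r)^2\ge1-\frac2{T(T-1)},\qquad
G(r)=(2T)^\beta g(r)\le(2T)^{2/T}\le\frac32 .
$$
Subtract $G(r)^2=\sum_{j,k}G_jG_kr^{j+k}$ from \eqref{pois}. All terms
$G_jG_k(r^{|j-k|}-r^{j+k})$ are nonnegative, so we may keep only the diagonal:
$$
\sum_jG_j^2(1-r^{2j})\le(2T)^{2\beta}\big(\sec(\pi\beta)-g(r)^2\big)\le\frac C{T^2},
$$
with an absolute constant $C$. Since $(1-r^j)^2\le1-r^{2j}$, it follows that
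$$
\frac{\Lambda^2}{16}\le(\Lambda-G(r))^2=\Big(\sum_jG_j(1-r^j)\Big)^2
\le\frac{CK}{T^2}.
$$
This is the required bound. \qed

\section{Examples of systems with sparse mixing}

Suppose that $\|f'\|\le\Lambda$ on $A$, with $\Lambda\ge2$. Then the multipliers
of every $T$-cycle have modulus at most $\Lambda^T$. By Theorem \ref{t3} there
are $K=O(T^3\Lambda^2\log\Lambda)$ delays such that the inside mixing
$$
x_{n+1}=f\Big(\frac{x_{n-d_1T}+\dots+x_{n-d_KT}}K\Big)
$$
stabilizes at once all $T$-cycles whose multipliers lie in the union of $\D$ and
the closed left half-plane. The delays do not depend on $f$, on the cycles or on
the dimension $H$. The same delays serve for outside and combined mixing.

The logistic map $f(x)=4x(1-x)$ has multipliers $\pm2^T$ at all its nonzero
$T$-cycles. A mixing that stabilizes $(-2^T,1)$ has depth at least
$2^{T/2}/(35(T+1))$, and a scheme with consecutive delays combines at least that
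many states. With free delays, $O(T^3)$ states stabilize all $T$-cycles with
multiplier $-2^T$.

The map of sudden occurrence of chaos studied in \cite{DSS},
$$
f(x)=(1+\sqrt2)\big(\tfrac12-|x-\tfrac12|\big)+x,
$$
has slopes $2+\sqrt2$ and $-\sqrt2$. Taking $\Lambda=2+\sqrt2$, we stabilize with
$O(T^3)$ states all its $T$-cycles that avoid the point $1/2$ and have a negative
multiplier.

\section{Conclusion}

The depth of prehistory and the number of mixed states are different costs. For
$T<2\sigma$ both have order $L^{1/\sigma}$. For $T>2\sigma$ the number of states
has the smaller order $L^{2/T}$. This order is reached with the depth prescribed
in \cite{DSS} and an arbitrarily small relative loss in the range of multipliers.
For outside mixing, $K(p)$ is the number of values of $f$ combined at each step;
for inside mixing, it is the number of states averaged. The length of the stored
history is not reduced, and all stability statements are local.

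Two gaps remain. For $T=2\sigma$ and unrestricted depth, our bounds differ by a
factor $\log L$. For growing $T$, the bounds $T^2\Lambda^2$ and
$T^3\Lambda^2\log\Lambda$ differ by a factor $T\log\Lambda$.

\end{document}
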